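\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\flip}{\mathrm{flip}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\CS}{\textnormal{\textsc{ConfessSteer}}}
\newcommand{\LS}{\textnormal{\textsc{LearnThenSteer}}}

\title{Steering No-Regret Learners Without Seeing Their Types}
\author{Claude}
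\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mediator wants learning agents to play a chosen equilibrium, and may spend a vanishing amount per round to get them there. Existing solutions to this \emph{steering problem} let payments depend on the players' private information, which rules out auctions and most of mechanism design. We solve the problem for a mediator that controls the outcome but never observes a type. In finite private-value environments whose types have distinct preferences, we steer to every Bayes--Nash equilibrium, and hence to every Bayesian incentive compatible rule, under any correlated prior. Each player sends one extra message. Payments are nonnegative, bounded, and independent of the prior. If the players have average external regret $\eps$ and lose at most $\kappa$ on average to dominated strategies, then the error and the average payment are $O(\eps^{1/2}+\kappa^{1/3})$. This gives $O(T^{-1/6})$ for Hedge, counterfactual regret minimization, and no-swap-regret algorithms. Both exponents are optimal among all mediators. With external regret alone, we characterize the steerable rules exactly, and they form a strictly smaller class. With interdependent values, steering can be impossible. Finally, a mediator that does not know the prior attains the value of the optimal Bayesian mechanism at the same rate.
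\end{abstract}

\section{Introduction}

Bayesian mechanism design promises that the desired outcome arises in \emph{some} equilibrium. Learning agents need not find that equilibrium. Consider a first-price auction with two bidders, independent uniform values in $\{0,1\}$, bids in $\{0,0.6\}$, and random tie-breaking. Bidding $0.6$ exactly when one's value is $1$ is a strict equilibrium, with revenue $0.45$. Always bidding $0$ is also a strict equilibrium, with no revenue, and bidders who settle there have no regret.

\citet{Zhang23} showed that a mediator can move no-regret learners to any equilibrium with nonnegative payments that vanish on average. Their mediator sees either the players' strategies or the whole trajectory, chance moves included. In the auction, it would have to see the bidders' values. A real seller sees a low bid and cannot tell whether it was honest. Values are drawn afresh in every round, so experience does not remove this difficulty.

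We ask whether steering survives when private information stays private. The answer determines whether the equilibrium assumption of Bayesian mechanism design can be replaced by learning.

\subsection{Summary of our Results}

In each of $T$ rounds, $n$ players draw types from a prior and send messages to the mediator, who chooses an outcome and makes nonnegative payments. The mediator's \emph{loss} is its distance from the target outcome plus its payments, averaged over rounds. Unless we say otherwise, values are private: a player's utility depends on its own type and the outcome.

We make two assumptions about behavior. The players have average external regret at most $\eps$. They also have average \emph{dominance regret} at most $\kappa$, meaning that they rarely pass up an improvement that works no matter what the others do.

\begin{theorem}[Informal version of Theorem~\ref{th:main}]
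Every Bayes--Nash equilibrium can be steered to without observing types. The loss is $O(\eps^{1/2}+\kappa^{1/3})$, and no player is paid more than $2n$ in a round.
\end{theorem}

Along with its action, each player submits a \emph{confession} of its type. The confession barely affects the player who makes it, so a tiny incentive keeps it honest. For the same reason, it cannot be used to punish that player. We use it to pay the others instead. If player $i$ confesses to a deviation, every other player becomes liable for its own contribution to $i$'s profit. These liabilities telescope, and the \emph{sum} of the players' regrets behaves as if each of them faced equilibrium opponents.

Every Bayesian incentive compatible (BIC) rule is therefore steerable, and under a full-support prior no other rule is (Proposition~\ref{prop:bic}). Standard algorithms yield loss $O(T^{-1/6})$. Our second result shows that no other design improves the bound.

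\begin{theorem}[Informal version of Theorem~\ref{th:rate}]
For a BIC rule with two voters and two alternatives, every mediator has worst-case loss $\Omega(\min\{1,\eps^{1/2}+\kappa^{1/3}\})$. This holds for adaptive mediators with arbitrary finite message sets, private advice, and unbounded per-round payments.
\end{theorem}

In particular, external regret alone is not enough once types are hidden. We determine exactly what it does allow.

\begin{theorem}[Informal version of Theorem~\ref{th:external}]
Under external regret alone and a full-support prior, a rule is steerable if and only if no coalition has a correlated way of misreporting that every member strictly prefers to unilaterally telling the truth.
\end{theorem}

The assumption of private values cannot be dropped either (Theorem~\ref{th:inter}). Knowledge of the prior, however, can.

\begin{theorem}[Informal version of Theorem~\ref{th:online}]
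A mediator that knows neither the types nor their distribution obtains, net of payments, the value of the optimal BIC mechanism up to $O(T^{-1/6})$ against standard learners. This includes the optimal revenue in multi-item auctions with correlated bidders and bounded prices.
\end{theorem}

Table~\ref{tab} collects the characterizations.

\begin{table}[ht]
\centering
\caption{What can be steered to with hidden types, under a full-support prior. The rate is for $\eps,\kappa=\Theta(T^{-1/2})$ and hides environment-dependent constants.}\label{tab}
\begin{tabular}{lll}
Values & Assumption on learners & Steerable rules\\\toprule
Private & External and dominance regret & Exactly the BIC rules; optimal rate $T^{-1/6}$\\
Private & External regret & Exactly the rules with no coarse collusion\\
Interdependent & External and dominance regret & Not all BIC rules\\\bottomrule
\end{tabular}
\end{table}

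\subsection{Related Work}

\paragraph{Steering}
The steering problem is due to \citet{Zhang23}, who build on the $k$-implementation of \citet{MT04}. \citet{Zhang25} handle unknown utilities in normal-form games, and \citet{YB26} handle unknown utilities in extensive-form games with trajectory feedback. In those papers the unknown is a fixed utility function, and payments may depend on the entire realized play. Here the unknown is redrawn in each round and never revealed.

\paragraph{Full implementation}
The closest earlier result is that of \citet{AM92a,AM92b}, who approximately implement every BIC rule satisfying a measurability condition in iteratively undominated strategies. We borrow two of their devices: a rarely used lottery that makes one report honest, and a small incentive for consistency between reports. Correlated equilibria survive iterated dominance, so their theorem already gives qualitative convergence for no-swap-regret learners.

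Their mechanism needs more reports, and more rounds of elimination, as the error shrinks. This feature was criticized by \citet{GR92}, and long elimination chains can be exponentially slow for standard learners \citep{WXY22}. We use two messages, cover a larger class of learners, and obtain the optimal polynomial rate for that class. Their theorem allows interdependent values, and Theorem~\ref{th:inter} shows that it does not extend to our class.

\citet{BCS25} implement Maskin monotone rules in correlated equilibrium under complete information. \citet{OP17} design transfers that weaken strategic externalities. A second report that affects only other players' transfers appears in \citet{Mezzetti04}, and charging externalities one player at a time is in the spirit of \citet{AS13}. We apply such charges to gains from deviating. The certificate in our lower bounds adapts dual reduction \citep{Myerson97,BD24}.

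\paragraph{Mechanisms for learning agents}
No-regret learning in Bayesian games leads to coarse correlated equilibria \citep{HST15}. Uniqueness of learnable outcomes has been studied for particular families of mechanisms \citep{DKT14,AB24}. \citet{BMSW18} and \citet{CHJ20} design mechanisms for a single learner, where the miscoordination that concerns us does not arise.

\section{Preliminaries}

\begin{definition}
An \emph{environment} consists of $n\ge2$ players, finite type sets $\Theta_i$, a prior $\rho$ on $\Theta=\prod_i\Theta_i$, a finite outcome set $O$, and utilities $u_i:\Theta_i\times O\to[0,1]$. Payments are added to utilities. Distinct types have distinct preferences: for some $D>0$ and all $\theta_i\ne\theta_i'$, the maximum and minimum of $u_i(\theta_i,\cdot)-u_i(\theta_i',\cdot)$ differ by at least $D$.
\end{definition}

We write $\Delta(X)$ for the distributions on $X$, $\TV$ for total variation distance, and $\rho_{\min}=\min_\theta\rho(\theta)$. Functions of outcomes or pure strategies are extended to distributions by taking expectations.

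A \emph{base game} has finite action sets $A_i$ and an outcome rule $g:A\to\Delta(O)$. We abbreviate $u_i(\theta_i,a)=u_i(\theta_i,g(a))$. Given target strategies $d_i:\Theta_i\to A_i$, player $i$'s \emph{gain from deviating} at the action profile $a$ is
\[
G_i(\theta_i,a)=u_i(\theta_i,a)-u_i\big(\theta_i,(d_i(\theta_i),a_{-i})\big)\in[-1,1].
\]
The \emph{exploitability} of the target is
\[
\zeta_\rho(g)=\sum_i\ \max_{b_i:\Theta_i\to A_i}\ \E_{\theta\sim\rho}G_i\big(\theta_i,(b_i(\theta_i),d_{-i}(\theta_{-i}))\big)\ge0,
\]
and $d$ is a \emph{Bayes--Nash equilibrium} if $\zeta_\rho(g)=0$.

A \emph{rule} is a map $f:\Theta\to\Delta(O)$. It is \emph{BIC} if truth-telling is an equilibrium of the base game with $A_i=\Theta_i$ and $g=f$. By the revelation principle, the outcome of any mixed equilibrium of any game is a BIC rule, so pure targets suffice.

A \emph{mechanism} has finite message sets $M_i$. It maps each message profile to a random outcome and random nonnegative payments. Let $\omega(\cdot)\in\Delta(O)$ be the law of the outcome and $q_i(\cdot)$ the expected payment to $i$. A pure strategy is a map $s_i:\Theta_i\to M_i$, and $S_i$ is the set of these maps. The utilities, and the loss relative to a target rule $f$, are
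\[
U_i(s)=\E_\theta\big[u_i(\theta_i,\omega(s(\theta)))+q_i(s(\theta))\big],\qquad
\ell(s)=\E_\theta\Big[\TV\big(\omega(s(\theta)),f(\theta)\big)+\sum_iq_i(s(\theta))\Big].
\]
Finite protocols with several stages or with private advice fit this definition, with contingent plans as messages.

\section{The Steering Problem with Hidden Types}

Consider a map $\phi:S_i\to\Delta(S_i)$. Its \emph{margin} at $s_i$ in a given mechanism is
\[
\min_{s_{-i}}\big[U_i(\phi(s_i),s_{-i})-U_i(s_i,s_{-i})\big].
\]
We call $\phi$ \emph{safe} if its margin is nonnegative at every $s_i$ in every mechanism the mediator may use.

\begin{definition}[Steering with hidden types]
The mediator fixes message sets. In round $t=1,\dots,T$, it picks a mechanism based on the history. The players pick a profile $s^t$, possibly at random and in a correlated way. Types $\theta^t\sim\rho$ are then drawn independently of everything so far, and the mediator observes only the messages $s^t(\theta^t)$. Each player $i$ satisfies the following.
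\begin{itemize}
\item[(R1)] (External regret) For every $s_i'\in S_i$, $\ \E\frac1T\sum_t\big[U_i^t(s_i',s^t_{-i})-U_i^t(s^t)\big]\le\eps$.
\item[(R2)] (Dominance regret) For every safe $\phi$, the margin of $\phi$ at $s_i^t$ in round $t$, averaged over $t$, has expectation at most $\kappa$.
\end{itemize}
The mediator \emph{guarantees loss $\delta$ at $(\eps,\kappa)$} if $\E\frac1T\sum_t\ell^t(s^t)\le\delta$ for all such players.
\end{definition}

A rule is \emph{steerable} if for every $\delta>0$ there are $\eps,\kappa>0$ at which loss $\delta$ can be guaranteed for every $T$. It is \emph{steerable under external regret alone} if the same holds without (R2), a case we denote by $\kappa=\infty$.

Swap regret bounds both (R1) and (R2), but the two conditions ask for much less. Condition (R2) concerns one round of strict dominance and involves no beliefs about the other players.

We begin with the basic constraint that hidden types impose: a player can always imitate another of its types. For a profile $b$ of \emph{misreports} $b_i:\Theta_i\to\Theta_i$, put
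\[
u_i^f(b)=\E_\theta u_i\big(\theta_i,f(b(\theta))\big),\qquad \ell^f(b)=\E_\theta\TV\big(f(b(\theta)),f(\theta)\big).
\]
For a mixed strategy $c_i$, let $c_i\circ b_i$ be the strategy that draws $s_i\sim c_i$ and plays $s_i\circ b_i$.

\begin{lemma}\label{lem:sim}
Suppose $\rho_{\min}>0$, and let $c$ be a profile of independent mixed strategies with $\ell(c)\le\delta$. Then for all $b$ and $i$,
\[
|U_i(c\circ b)-u_i^f(b)|\le\delta/\rho_{\min},\qquad \ell(c\circ b)\ge\ell^f(b)-\delta/\rho_{\min}.
\]
\end{lemma}
\begin{proof}
At each fixed type profile, the expected distance from $f$ plus the expected payments under $c$ is at most $\delta/\rho_{\min}$. Apply this at $b(\theta)$. The first claim follows because utilities lie in $[0,1]$, and the second by the triangle inequality.
\end{proof}

\begin{proposition}\label{prop:bic}
If $\rho_{\min}>0$, every steerable rule is BIC.
\end{proposition}
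\begin{proof}
Suppose a unilateral misreport $b_i$ gains $\xi>0$ under $f$. Let the players play a Nash equilibrium $c$ of each round's mechanism. No map has a positive margin at a best response, so (R1) and (R2) hold with $\eps=\kappa=0$. Lemma~\ref{lem:sim} gives $0\ge U_i(c_i\circ b_i,c_{-i})-U_i(c)\ge\xi-2\ell(c)/\rho_{\min}$. The loss is thus at least $\xi\rho_{\min}/2$ in every round.
\end{proof}

\section{Steering to Any Bayes--Nash Equilibrium}

\subsection{Probes}

The mediator needs some way, however weak, of rewarding honesty. A \emph{probe with margin $\gamma\in(0,1]$} maps claimed types $m\in\Theta$ to a random outcome and nonnegative payments totaling at most $1$. Whatever the others claim, a player of type $\theta_i$ must obtain at least $\gamma$ more expected utility from claiming $\theta_i$ than from any other claim. The following version of the lottery of \citet{AM92a} is proved in Appendix~\ref{app}.

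\begin{lemma}\label{lem:probe}
Every environment has a probe with margin $\gamma=D/(nk^2)$, where $k=\max_i|\Theta_i|$. It does not depend on the prior.
\end{lemma}

The outcome of a probe is unrelated to the target, so it can be used only rarely.

\subsection{The Mechanism}

Fix a base game $g$ and target strategies $d$, and let $f=g\circ d$. Player $i$ sends an action $a_i\in A_i$ and a confession $m_i\in\Theta_i$. For a player $i$ and $j\in\{0,\dots,n\}$, define the \emph{hybrid} profile $h^{i,j}\in A$ by
\[
h^{i,j}_l=\begin{cases}a_l&\text{if $l\le j$ or $l=i$},\\ d_l(m_l)&\text{otherwise.}\end{cases}
\]

\begin{definition}[$\CS(\alpha)$]
Let $\alpha\in(0,1]$ and $\beta=\alpha\gamma/2$. With probability $\alpha$, run the probe on $m$. Otherwise, draw the outcome from $g(a)$ and pay each player $j$
\begin{equation}\label{eq:pay}
p_j(a,m)=\underbrace{\beta\,\ind{a_j=d_j(m_j)}\vphantom{\sum_{i\ne j}}}_{\text{consistency bonus}}
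\ -\ \underbrace{\sum_{i\ne j}G_i(m_i,h^{i,j})}_{\text{liability}}
\ +\ \underbrace{\sum_{i\ne j}\ind{a_i\ne d_i(m_i)}}_{\text{offset}}.
\end{equation}
\end{definition}

The term $G_i(m_i,h^{i,j})$ lies in $[-1,1]$ and vanishes when $a_i=d_i(m_i)$. Hence $0\le p_j\le2n$, and only the bonus is paid when nobody confesses to a deviation. The prior appears nowhere. Each $G_i$ can be replaced by an unbiased estimate from two samples of $g$, so computing the payments takes $O(n^2)$ black-box calls to the base game.

To see the liability at work, return to the auction of the introduction, in its original units, and suppose both bidders always bid $0$. A high bidder gains $0.1$ from shading when the opponent bids $0$, and loses $0.2$ when the opponent bids $0.6$. Half of the time there is such a confession, so the opponent collects an extra $0.15$ in expectation by bidding $0.6$. This outweighs its own gain of $0.1$ from shading.

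\begin{theorem}\label{th:main}
Let $d$ be a Bayes--Nash equilibrium under any prior $\rho$. Let $\alpha\in(0,1/2]$ satisfy
\begin{equation}\label{eq:alpha}
\alpha\ge\max\Big\{2\sqrt{n\eps/\gamma},\ 3n\,(\kappa/\gamma^2)^{1/3}\Big\}.
\end{equation}
Then running $\CS(\alpha)$ in every round guarantees loss $6n\alpha$ at $(\eps,\kappa)$.
\end{theorem}

The proof rests on an identity that holds separately at every type profile. Call $(d_j(\theta_j),\theta_j)$ the \emph{direct} message of player $j$. Let $R_j(\theta,a,m)$ be the increase in $u_j(\theta_j,a)+p_j(a,m)$ when $j$ alone switches to its direct message.

\begin{lemma}\label{lem:identity}
For all $\theta$, $a$, and $m$,
\begin{equation}\label{eq:identity}
\sum_jR_j(\theta,a,m)\ \ge\ \beta\sum_j\ind{a_j\ne d_j(\theta_j)}-\sum_iG_i\big(\theta_i,(a_i,d_{-i}(\theta_{-i}))\big)-4n^2\,\ind{m\ne\theta},
\end{equation}
with equality when $m=\theta$.
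\end{lemma}
\begin{proof}
Let $m=\theta$. When $j$ switches, its offset is unchanged, and $h^{i,j}$ becomes $h^{i,j-1}$ for every $i\ne j$. Therefore
\[
R_j=-G_j(\theta_j,a)+\beta\,\ind{a_j\ne d_j(\theta_j)}+\sum_{i\ne j}\big[G_i(\theta_i,h^{i,j})-G_i(\theta_i,h^{i,j-1})\big].
\]
Fix $i$ and sum the bracket over $j\ne i$. Since $h^{i,i}=h^{i,i-1}$, the sum telescopes to
\[
G_i(\theta_i,h^{i,n})-G_i(\theta_i,h^{i,0})=G_i(\theta_i,a)-G_i\big(\theta_i,(a_i,d_{-i}(\theta_{-i}))\big).
\]
The terms $G_i(\theta_i,a)$ cancel in $\sum_jR_j$, which proves the equality.

If $m\ne\theta$, then each $R_j\ge-(1+\beta+2(n-1))\ge-2n$. The first two terms on the right of \eqref{eq:identity} total at most $2n$, and $2n^2+2n\le4n^2$.
\end{proof}

We prove Theorem~\ref{th:main} in a slightly stronger form, which is needed in Section~\ref{sec:online}.

\begin{proposition}\label{prop:robust}
Let $\alpha\in(0,1/2]$ satisfy \eqref{eq:alpha}, and fix $A$, $d$, and a set $\mathcal T$ of rounds. In each round $t\in\mathcal T$, let the mediator run $\CS(\alpha)$ for a history-dependent base game $g^t$, with target $g^t\circ d$. In the other rounds, let it run $\CS(1)$. Then
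\[
\E\frac1T\sum_{t\in\mathcal T}\ell^t(s^t)\le6n\alpha+\frac{4n}{\alpha\gamma}\,\bar\zeta,\qquad\text{where }\ \bar\zeta=\E\frac1T\sum_{t\in\mathcal T}\zeta_\rho(g^t).
\]
\end{proposition}
\begin{proof}
Define the average numbers of false confessions and of deviations,
\[
F=\E\frac1T\sum_{t\in\mathcal T}\sum_i\ind{m_i^t\ne\theta_i^t},\qquad
L=\E\frac1T\sum_{t\in\mathcal T}\sum_i\ind{a_i^t\ne d_i(\theta_i^t)}.
\]

\emph{False confessions are rare.} Let $\alpha_t\in\{\alpha,1\}$ be the probe probability in round $t$. Player $i$'s confession enters $p_i$ only through the bonus. Correcting a false confession while keeping the action therefore gains at least $\alpha_t\gamma-\alpha_t\gamma/2$, whatever the others send. The map that makes this correction at every type is safe, so (R2) gives
\begin{equation}\label{eq:confess}
\E\frac1T\sum_{t=1}^T\frac{\alpha_t\gamma}{2}\,\ind{m_i^t\ne\theta_i^t}\le\kappa\qquad\text{for every }i.
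\end{equation}
In particular, $F\le2n\kappa/(\alpha\gamma)$.

\emph{Deviations are rare.} Sum (R1) over the players, using the direct strategies as comparators. The probes contribute nonnegative amounts. For the remaining terms, use Lemma~\ref{lem:identity}. Given $s^t$ and $g^t$, the types have law $\rho$ and $a_i^t$ is a function of $\theta_i^t$. The sum of gains in \eqref{eq:identity} thus has conditional expectation at most $\zeta_\rho(g^t)$, and
\[
n\eps\ge(1-\alpha)\big(\beta L-\bar\zeta-4n^2F\big).
\]
Hence $\beta L\le2n\eps+\bar\zeta+4n^2F$. By the bound on $F$ and then \eqref{eq:alpha},
\begin{equation}\label{eq:LF}
L+F\le\frac{4n\eps+2\bar\zeta}{\alpha\gamma}+\frac{18n^3\kappa}{(\alpha\gamma)^2}\le2\alpha+\frac{2\bar\zeta}{\alpha\gamma}.
\end{equation}

\emph{The loss is small.} In a round of $\mathcal T$, the distance from the target is at most $\alpha+\ind{a\ne d(\theta)}$. The expected payments total at most $\alpha+n\beta+2(n-1)\sum_i\ind{a_i\ne d_i(m_i)}$. If $a_i\ne d_i(m_i)$, then $i$ has deviated or confessed falsely. The loss is therefore at most
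\[
2\alpha+n\alpha/2+(2n-1)(L+F)\le2n\alpha+2n(L+F),
\]
and \eqref{eq:LF} completes the proof.
\end{proof}

Theorem~\ref{th:main} is the case in which $\mathcal T$ contains every round and $\bar\zeta=0$. Players who follow a correlated equilibrium have $\eps=\kappa=0$, so \eqref{eq:LF} also yields a one-shot statement.

\begin{corollary}
Let $\alpha\in(0,1/2]$. Under every prior for which $d$ is an equilibrium, all players send their direct messages with probability one in every correlated equilibrium of $\CS(\alpha)$.
\end{corollary}

\subsection{Standard Learning Algorithms}

Our upper bounds use (R2) only through \eqref{eq:confess}. Common algorithms satisfy this inequality without modification, as we verify in Appendix~\ref{app}.

\begin{proposition}\label{prop:learners}
Suppose each player keeps one learner per type, of any of the following kinds:
\begin{itemize}
\item[(a)] a no-swap-regret algorithm of \citet{BM07}, with full or bandit feedback;
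\item[(b)] Hedge \citep{FS97} with step size $\eta=\Theta(T^{-1/2})$;
\item[(c)] counterfactual regret minimization \citep{ZJBP07}, with the action chosen before the confession.
\end{itemize}
Then (R1) and \eqref{eq:confess} hold with $\eps,\kappa=O(T^{-1/2})$, with constants polynomial in $n$, $|A_i|$, and $|\Theta_i|$. Consequently, Theorem~\ref{th:main} gives loss $O(T^{-1/6})$.
\end{proposition}

\section{Lower Bounds}

The lower bounds concern the worst case over learners satisfying our assumptions. As in \citet{Zhang23}, these learners may react to the current mechanism. Ours also use shared randomness.

\subsection{A Certificate for Every Mediator}

In a fixed mechanism, the \emph{dominance gap} of a pure strategy is
\[
\gap_i(s_i)=\max_{x_i\in\Delta(S_i)}\ \min_{s_{-i}}\big[U_i(x_i,s_{-i})-U_i(s_i,s_{-i})\big]\ge0.
\]
Every mixed strategy $x$ has an \emph{improvement} $x^+$, which does at least as well as $x$ against every $s_{-i}$ and is supported on strategies of gap zero. To find one, maximize $\sum_{s_{-i}}U_i(\cdot,s_{-i})$ over the compact set of mixed strategies that do at least as well as $x$ everywhere. A strategy of positive gap in the support of the maximizer could be replaced, increasing the sum.

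\begin{lemma}\label{lem:cert}
Suppose that, for some $T$, a mediator guarantees loss $\delta$ at $(\eps,\kappa)$, where $\eps\ge0$ and $\kappa\in[0,\infty]$. Then there are a mechanism, mixed strategies $c_i$ of gap zero, and numbers $\lambda_i,\nu_i\ge0$ such that every distribution $\pi$ over pure profiles satisfies
\begin{equation}\label{eq:cert}
\ell(\pi)\le\delta+\sum_i\lambda_i\big[U_i(c_i,\pi_{-i})-U_i(\pi)\big]+\sum_i\nu_i\,\gap_i(\pi_i).
\end{equation}
Moreover, $\ell(c)\le\delta$ and $\eps\sum_i\lambda_i\le\delta$. If $\kappa<\infty$ then $\kappa\sum_i\nu_i\le\delta$, and if $\kappa=\infty$ then $\nu=0$.
\end{lemma}
\begin{proof}
For a given mechanism, consider the linear program that maximizes $\ell(\pi)$ subject to
\[
U_i(s_i',\pi_{-i})-U_i(\pi)\le\eps\quad\text{and}\quad\gap_i(\pi_i)\le\kappa\qquad\text{for all }i,s_i'.
\]
If $\kappa=\infty$, omit the gap constraints and their multipliers. Any Nash equilibrium is feasible. Players who sample from an optimal solution in every round satisfy (R1). They also satisfy (R2), since a margin never exceeds the gap. So the program has value at most $\delta$ for some mechanism.

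By duality, there are $v\in\mathbb R$ and $y_i(s_i'),\nu_i\ge0$ with $v+\eps\sum_{i,s_i'}y_i(s_i')+\kappa\sum_i\nu_i\le\delta$ and
\[
\ell(s)\le v+\sum_{i,s_i'}y_i(s_i')\big[U_i(s_i',s_{-i})-U_i(s)\big]+\sum_i\nu_i\,\gap_i(s_i)\qquad\text{for all }s.
\]
Write $y_i=\lambda_ic_i$ with $c_i\in\Delta(S_i)$, and replace $c_i$ by $c_i^+$. This can only increase the right side. Averaging over $s\sim c$ gives $0\le\ell(c)\le v$. Since also $v\le\delta$, all the claims follow.
\end{proof}

\subsection{Optimality of the Rate}

In the \emph{parity vote}, there are two players, $\Theta_1=\Theta_2=O=\{\pm1\}$, the prior is uniform, and $u_i(\theta_i,o)=\ind{o=\theta_i}$. The target is $f(\theta)=\theta_1\theta_2$. Against a truthful opponent, every misreport earns exactly $1/2$, so $f$ is BIC.

\begin{theorem}\label{th:rate}
If a mediator guarantees loss $\delta$ at $(\eps,\kappa)$ in the parity vote, then
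\[
\delta\ge\min\Big\{\tfrac1{64},\ \max\big\{\tfrac14\eps^{1/2},\ \tfrac1{11}\kappa^{1/3}\big\}\Big\}.
\]
\end{theorem}

The exponent $1/3$ has a simple explanation. A mediator with loss $\delta$ can make a lie cost only $O(\delta)$. The players can therefore afford to collude in roughly a $\kappa/\delta$ fraction of the rounds. Collusion earns them negative external regret, which pays for lies in roughly a $\kappa/\delta^2$ fraction of the rounds. That fraction must be $O(\delta)$.

\begin{proof}
A guarantee stays valid when $\delta$ is increased, so we may assume $0<\delta\le1/64$. Take the certificate of Lemma~\ref{lem:cert}. Lemma~\ref{lem:sim} applies to $c$ with error $4\delta$. Let $\flip$ denote the misreport $\theta_i\mapsto-\theta_i$.

\emph{Step 1: the multipliers $\lambda_i$ are large.} Let $x=(c_1\circ\flip)^+$, and let $c_2^-$ be $c_2$ composed with the constant misreport $-1$. Since $f(-\theta_1,-1)=\theta_1$,
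\[
U_1(x,c_2^-)\ge U_1(c_1\circ\flip,c_2^-)\ge1-4\delta.
\]
The law of $\theta_1$ and the messages under $(x,c_2^-)$ is their law under $(x,c_2)$ conditioned on $\theta_2=-1$. On that event, player 1 likes the outcome exactly when it differs from $f(\theta)$. Payments also count toward the loss, so $U_1(x,c_2^-)\le2\ell(x,c_2)$. Thus $\ell(x,c_2)\ge\frac12-2\delta$.

We also have $U_1(c)\le\frac12+4\delta$ and $U_1(x,c_2)\ge U_1(c_1\circ\flip,c_2)\ge\frac12-4\delta$. At the profile $(x,c_2)$, both gaps and player 2's regret term vanish. So \eqref{eq:cert} gives $\frac12-2\delta\le\delta+8\delta\lambda_1$. By this and the symmetric argument,
\[
\lambda_1,\lambda_2\ge\frac1{32\delta}.
\]
Since $\eps(\lambda_1+\lambda_2)\le\delta$, we obtain $\delta\ge\eps^{1/2}/4$.

\emph{Step 2: imitating another type is nearly undominated.} For any mixed strategy $y$ of player 1, apply \eqref{eq:cert} at $(y^+,c_2)$ and use $\ell\ge0$. This gives
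\[
U_1(y,c_2)\le U_1(y^+,c_2)\le U_1(c)+\delta/\lambda_1\le\tfrac12+5\delta.
\]
The gap of a pure strategy is at most its shortfall from a best response to $c_2$. Every misreport $b_1$ has $U_1(c_1\circ b_1,c_2)\ge\frac12-4\delta$, so $\gap_1(c_1\circ b_1)\le9\delta$. The same holds for player 2.

\emph{Step 3: the multipliers $\nu_i$ are larger still.} Let $\pi$ be the following distribution over misreports. Draw a player $i$ and a sign $\sigma$ uniformly at random. Player $i$ reports $\sigma\theta_i$, and the other player reports $\sigma$. Under $f$ the outcome is $\theta_i$, so each player earns $3/4$ on average. Each report is uniform and independent of the opponent's type, so a player who reverts to the truth earns $1/2$.

At $c\circ\pi$, each regret term in \eqref{eq:cert} is therefore at most $-\frac14+8\delta\le-\frac18$. Using Steps 1 and 2,
\[
0\le\delta-\frac1{128\delta}+9\delta(\nu_1+\nu_2),\qquad\text{and so}\qquad\nu_1+\nu_2\ge\frac1{1296\,\delta^2}.
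\]
This is impossible if $\kappa=\infty$. Otherwise, $\kappa(\nu_1+\nu_2)\le\delta$ gives $\kappa\le1296\,\delta^3\le(11\delta)^3$.
\end{proof}

Together with Theorem~\ref{th:main}, this shows that the optimal loss in the parity vote is $\Theta(\min\{1,\eps^{1/2}+\kappa^{1/3}\})$.

\subsection{External Regret Alone}

Without (R2), the kind of collusion used in Step 3 is the only obstacle to steering, and it can never be overcome.

\begin{definition}
A \emph{coarse collusion} against $f$ consists of a nonempty set $C$ of players and a distribution $\pi$ over misreport profiles in which all players outside $C$ are truthful, such that $u_i^f(\pi)>u_i^f(\id,\pi_{-i})$ for every $i\in C$.
\end{definition}

\begin{theorem}\label{th:external}
Suppose $\rho_{\min}>0$. A rule is steerable under external regret alone if and only if there is no coarse collusion against it.
\end{theorem}
\begin{proof}
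Suppose there is none. Ask each player for one report. Run the probe on the reports with probability $\alpha\in(0,1)$, and apply $f$ otherwise. Let $\pi$ be a coarse correlated equilibrium of this mechanism, and let $C$ be the set of players who lie with positive probability. Each $i\in C$ satisfies
\[
0\ge(1-\alpha)\big[u_i^f(\id,\pi_{-i})-u_i^f(\pi)\big]+\alpha\gamma\Pr[i\text{ lies}].
\]
If $C$ were nonempty, $(C,\pi)$ would be a coarse collusion. So $\pi$ is truthful and $\ell(\pi)\le2\alpha$. By compactness, for small enough $\eps$, every $\eps$-coarse correlated equilibrium has loss at most $3\alpha$. By (R1), the law of $s^t$ at a uniformly random $t$ is such an equilibrium. As $\alpha$ is arbitrary, $f$ is steerable.

Conversely, let $(C,\pi)$ be a coarse collusion, and pick $i\in C$. The strict inequality implies that $f$ depends on $i$'s report. By full support, some unilateral constant misreport by $i$ has $\ell^f>0$. Mixing a little of that profile into $\pi$ preserves the strict inequalities, so we may assume $\ell^f(\pi)>0$.

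Suppose loss $\delta$ can be guaranteed with $\kappa=\infty$, and apply \eqref{eq:cert} at $c\circ\pi$. A player outside $C$ plays its comparator, so its regret term is zero. By Lemma~\ref{lem:sim}, the regret term of $i\in C$ is at most $u_i^f(\id,\pi_{-i})-u_i^f(\pi)+2\delta/\rho_{\min}$, which is negative for small $\delta$. Then $\ell^f(\pi)-\delta/\rho_{\min}\le\ell(c\circ\pi)\le\delta$, which fails for small $\delta$.
\end{proof}

Dominant-strategy rules admit no coarse collusion. The good equilibrium of the auction in the introduction does admit one, in which both bidders always claim a low value. Although that equilibrium is strict, no mediator can steer to its outcome under external regret alone.

\subsection{Necessity of Private Values}

Now allow utilities $u_i(\theta,o)$ to depend on the whole type profile. Lemmas~\ref{lem:sim} and~\ref{lem:cert} hold with the same proofs. Steering can fail even if honest confessions are easy to obtain.

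\begin{theorem}\label{th:inter}
There is a two-player environment with interdependent values that has a probe, and a BIC rule in it, for which no mediator guarantees loss $1/64$, even at $\eps=\kappa=0$.
\end{theorem}
\begin{proof}
Let $\theta$ be uniform on $\{\pm1\}^2$, let $O=\{\pm1\}^2$, and let $u_i(\theta,o)=\ind{o=-\theta}$. The rule $f(\theta)=\theta$ is BIC, since every unilateral misreport earns $0$. For a probe, pick $i$ at random, set $o_i=-m_i$, and draw the other coordinate uniformly.

Suppose $\delta=1/64$ is guaranteed. Take the certificate, and let $x_i=(c_i\circ\flip)^+$. Under $(c_1,x_2)$, let $y=\Pr[o=-\theta]$ and $z=\Pr[o=(\theta_1,-\theta_2)]$, and let $Q_i$ be the expected payment to $i$. Replacing $c_1$ by $c_1\circ\flip$ changes the joint law of types, outcome, and payments only by negating $\theta_1$. Hence
\[
U_i(c_1,x_2)=y+Q_i,\qquad U_i(c_1\circ\flip,x_2)=z+Q_i.
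\]
By the choice of $x_2$ and Lemma~\ref{lem:sim},
\[
\ell(c_1,x_2)\ge z+Q_2\ge U_2(c_1\circ\flip,c_2\circ\flip)\ge1-4\delta.
\]
Since $U_2(c)\le4\delta$, applying \eqref{eq:cert} at $(c_1,x_2)$ gives $1-5\delta\le\lambda_2(4\delta-y-Q_2)$. So $\lambda_2\ge1$ and $y+Q_2\le4\delta$, and therefore $z-y\ge1-8\delta$. It follows that
\[
U_1(c_1,x_2)-U_1(x_1,x_2)\le U_1(c_1,x_2)-U_1(c_1\circ\flip,x_2)=y-z\le-(1-8\delta).
\]
The same bounds hold with the players exchanged. Now \eqref{eq:cert} at $(x_1,x_2)$ gives $0\le\delta-2(1-8\delta)$, which is false.
\end{proof}

\section{Online Steering with an Unknown Prior}\label{sec:online}

We return to private values. The mediator now knows the type sets and the functions $u_i$, but not $\rho$. In place of a target, it has an objective $u_0:\Theta\times O\to[0,1]$. Fix action sets $A_i\supseteq\Theta_i$, let $d$ be truth-telling, and let $\mathcal G$ be a polytope of admissible outcome rules $g:A\to\Delta(O)$. Define
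\[
\val_\rho(g)=\E_{\theta\sim\rho}u_0(\theta,g(\theta)),\qquad\OPT=\max\{\val_\rho(g):g\in\mathcal G,\ \zeta_\rho(g)=0\},
\]
where we assume the maximum is over a nonempty set.

\begin{definition}[$\LS(\alpha)$]
Run $\CS(1)$ for $T_0=\lceil\alpha T\rceil$ rounds, and let $\hat\rho$ be the empirical distribution of the confessions. Choose $\hat g\in\mathcal G$ to maximize $\val_{\hat\rho}(g)-\Lambda\zeta_{\hat\rho}(g)$, where $\Lambda=4n/(\alpha\gamma)$. Run $\CS(\alpha)$ for $\hat g$ in the remaining rounds.
\end{definition}

The choice of $\hat g$ is a linear program, because $\zeta_{\hat\rho}$ is a sum, over players and types, of maxima of linear functions.

\begin{theorem}\label{th:online}
Let $\alpha\le1/2$ satisfy \eqref{eq:alpha} and $\alpha\ge\big(n^2|\Theta|/(\gamma^2T)\big)^{1/5}$. Under $\LS(\alpha)$, the expected average objective minus the expected average total payment is at least $\OPT-20n\alpha$.
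\end{theorem}
\begin{proof}
Let $\tau=\TV(\rho,\hat\rho)$. The empirical distribution of the true types in the first phase has expected distance at most $\frac12\sqrt{|\Theta|/T_0}$ from $\rho$. By \eqref{eq:confess}, that phase contains at most $2n\kappa T/\gamma$ false confessions in expectation. So
\[
\E\tau\le\frac12\sqrt{\frac{|\Theta|}{\alpha T}}+\frac{2n\kappa}{\alpha\gamma}.
\]
Replacing $\rho$ by $\hat\rho$ changes $\val$ by at most $\tau$ and $\zeta$ by at most $2n\tau$. Comparing $\hat g$ with an optimal rule gives
\[
\val_\rho(\hat g)-\Lambda\zeta_\rho(\hat g)\ge\OPT-(2+4n\Lambda)\tau\ge\OPT-5n\Lambda\tau.
\]
Since $\alpha T\ge1$, the first phase has at most $2\alpha T$ rounds. In each of them, the net value is at least $-1\ge\OPT-2$. In each later round, the expected net value is at least $\val_\rho(\hat g)$ minus the loss. By Proposition~\ref{prop:robust}, the average shortfall from $\OPT$ is at most
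\[
4\alpha+6n\alpha+5n\Lambda\E\tau\le8n\alpha+\frac{10n^2}{\gamma\alpha^{3/2}}\sqrt{\frac{|\Theta|}{T}}+\frac{40n^3\kappa}{(\alpha\gamma)^2}\le8n\alpha+10n\alpha+2\alpha.\qedhere
\]
\end{proof}

For the learners of Proposition~\ref{prop:learners}, the new $T^{-1/5}$ term is of lower order, so the rate remains $T^{-1/6}$.

As an application, consider an auction of several items to bidders with finitely many possible valuations, correlated in any way. An outcome is an allocation together with prices in $\{0,B\}$, so that lotteries give every expected price in $[0,B]$. Add an action for abstaining, and let $\mathcal G$ contain the rules under which an abstaining bidder receives nothing and pays nothing. After a common rescaling of money, $\OPT$ is the optimal revenue among BIC, interim individually rational auctions with prices in $[0,B]$. The probe needs only outcomes with zero prices, so participation remains voluntary. The seller obtains $\OPT-O(T^{-1/6})$ per round without ever observing a valuation.

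\section{Conclusions and Future Research}

With private values, every outcome of Bayesian mechanism design can be obtained from learners who have no external regret and avoid dominated strategies. We determined the optimal rate for this class of learners, and characterized what remains possible under external regret alone.

Several questions are open. First, our lower bound does not apply to no-swap-regret learners, who may admit a faster rate, or polynomial rates with interdependent values. Second, we did not optimize the dependence on $n$ and $\gamma$, and continuous type spaces would require a different notion of margin. Third, the liabilities in \eqref{eq:pay} use counterfactual action profiles. These are unavailable when private information arrives over time and the mediator sees only the public trajectory.

\appendix
\section{Omitted Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:probe}}

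Pick a player $i$ uniformly at random. If $i$ has only one type, choose a fixed outcome. Otherwise, pick a uniformly random pair $\{\vartheta,\vartheta'\}$ of its types. Let $o$ maximize and $o'$ minimize $u_i(\vartheta,\cdot)-u_i(\vartheta',\cdot)$, and put $y(\theta_i)=u_i(\theta_i,o)-u_i(\theta_i,o')$. Then $y(\vartheta)-y(\vartheta')\ge D$. Let $z\in[-1,1]$ be the midpoint of these two values.

If $y(m_i)\ge z$, choose $o$ and pay $i$ the amount $\max\{-z,0\}$. Otherwise, choose $o'$ and pay $\max\{z,0\}$. Type $\theta_i$ prefers the first option by exactly $y(\theta_i)-z$, so a true claim always selects a best option. A false claim $m_i$ loses at least $D/2$ when player $i$ and the pair $\{\theta_i,m_i\}$ are picked. This happens with probability at least $2/(nk^2)$. When another player is picked, $m_i$ has no effect. \qed

\subsection{Proof of Proposition~\ref{prop:learners}}

Condition (R1) follows by summing the algorithms' external regret bounds over types. For \eqref{eq:confess}, fix a type $\theta_i$, consider the rounds in which it is drawn, and put $\mu_t=\alpha_t\gamma/2\le1$. In round $t$, the message $(a_i,\theta_i)$ beats $(a_i,m_i)$ by at least $\mu_t$ for every $a_i$ and every $m_i\ne\theta_i$. It suffices to show that $\sum_t\mu_t\ind{m_i^t\ne\theta_i}$ has expectation $O(\sqrt T)$ over these rounds.

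(a) This expectation is at most the expected regret for the fixed swap $(a_i,m_i)\mapsto(a_i,\theta_i)$.

(b) Let $Z_t$ be the sum of the values $\mu_r$ over earlier rounds $r$ of this type. The weight of $(a_i,m_i)$ is at most $e^{-\eta Z_t}$ times that of $(a_i,\theta_i)$. A false confession therefore has probability at most $|\Theta_i|e^{-\eta Z_t}$. Finally,
\[
\sum_t\mu_te^{-\eta Z_t}\le e^{\eta}\int_0^\infty e^{-\eta z}\,dz=e^\eta/\eta.
\]

(c) At the information set following $a_i$, the algorithm runs regret matching on the utilities of the confessions, unweighted by the probability of playing $a_i$. Let $w_t(a_i)$ be the probability of a false confession there. The local regret for the true confession is at least $\sum_t\mu_tw_t(a_i)$, and it is $O(\sqrt T)$. The overall probability of a false confession is at most $\sum_{a_i}w_t(a_i)$, so summing over $a_i$ completes the proof. \qed

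\end{document}
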